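\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,longtable,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cs}[2]{\mbox{\textup{#1-(#2)}}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\NS}{NS}

\title{SNC $(p,k)$-planes with Hodge structures of K3 type:\\ a classification by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{14E20, 14J28, 14J29, 14C30, 94B05}
\keywords{Abelian covers, K3 surfaces, linear codes, Hodge structures}

\begin{document}

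\begin{abstract}
Fallucca, Penegini and Ulivi classified the $(\ZZ/p)^k$-covers of $\PP^2$ with simple normal crossing branch curve whose cyclic quotients have geometric genus at most one, with equality for at least one quotient. Their proof uses a computer search, explicit contractions to minimal models, and computer calculations of lattices. We give a short proof that uses no computer. The covers are encoded by linear codes of length at most ten, which we classify by averaging and duality. The K3 quotients are recognized by changes of variables, and their Picard numbers are found by differentiating a holomorphic $2$-form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Pardini's theory of abelian covers \cite{Par} describes a cover in terms of its branch data. The cohomology of the cover splits according to its cyclic quotients, so when these are K3 or rational surfaces, the transcendental cohomology is a sum of pieces of K3 type. Bidouble covers of this kind were studied by Garbagnati and Penegini \cite{GP}, and the smooth $(\ZZ/2)^k$-covers of the plane with $p_g=3$ were classified by Fallucca and Pignatelli \cite{FP}. The general problem for the plane was solved by Fallucca, Penegini and Ulivi \cite{FPU}, who thereby answered a question of Laterveer on examples with $p_g\geq4$. This paper gives a simpler proof of their results.

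Let $p$ be a prime. An \emph{SNC $(p,k)$-plane} is a Galois cover $\pi\colon X\to\PP^2$ with group $G=(\ZZ/p)^k$, where $X$ is normal and connected and the branch curve $D$ has simple normal crossings. The condition considered in \cite{FPU} is the following.
\begin{description}
\item[Property $\bigstar$] The largest geometric genus of a quotient of $X$ by a subgroup of index $p$ is $1$.
\end{description}
We put
\[
n=\deg D,\qquad \delta=(p-1)n-3p,\qquad
w=\begin{cases}6&\text{if }p=2,\\5&\text{if }p=3,\\4&\text{if }p\geq5.\end{cases}
\]
For a component $\Delta$ of $D$, let $\nu_\Delta$ be the number of those quotients that have genus one and are branched along $\Delta$. The main theorem is \cite[Theorem 1.1]{FPU}. We keep the labels of the cases, and replace the tables of invariants by formulae.

\begin{theorem}\label{thm:main}
Let $X$ be an SNC $(p,k)$-plane with $k\geq2$ satisfying Property $\bigstar$. Let $\widetilde X$ be its minimal resolution and $S$ its minimal model.
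\begin{enumerate}
\item The possible branch data are exactly those of Tables \ref{tab:two} and \ref{tab:odd}. The numbers of families are
\[
\begin{array}{c|ccccc}
 &k=2&k=3&k=4&k=5&k=6\\\hline
p=2&48&63&42&14&3\\
p=3&13&5&1&-&-\\
p=5&3&1&-&-&-\\
p=7&2&-&-&-&-
\end{array}
\]
and no other pair $(p,k)$ occurs.
\item The surface $\widetilde X$ is regular. It equals $S$ except in cases \cs{C}{3,2}, \cs{A}{5,2}, \cs{B}{7,2}, where it is the blow-up of $S$ at one point. The surface $S$ is
\begin{itemize}
\item a K3 surface in cases \cs{A}{2,2}, \cs{A}{2,3}, \cs{B}{2,3}, \cs{A}{2,4}, \cs{A}{2,5}, \cs{C}{3,2}, \cs{A}{5,2};
\item properly elliptic in cases \cs{B}{3,2}, \cs{C}{3,3};
\item of general type otherwise, with $K_S^2=8$ for \cs{E}{3,2}, with $K_S^2=2$ for \cs{B}{7,2}, and with $K_S^2=p^{k-2}\delta^2$ in the remaining cases.
\end{itemize}
The genus $p_g$ is given in the tables, and $e(S)=12(1+p_g)-K_S^2$. A very general member of a family has Picard number $e(S)-2-\tau$ and transcendental Hodge numbers $(p_g,\tau-2p_g,p_g)$, where
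\begin{equation}\label{eq:tau}
\tau=(p-1)\left(\binom{w-2}{2}p_g+\sum_{\Delta}\nu_\Delta\binom{\deg\Delta}{2}\right).
\end{equation}
\item The transcendental rational Hodge structure of $S$ is the direct sum of those of the quotients of $X$ by the subgroups of index $p$. Each summand is zero or is that of a K3 surface.
\item The Mumford--Tate and Tate conjectures hold for $S$.
\end{enumerate}
\end{theorem}

The two companion results for $k=1$, \cite[Theorems 1.2 and 1.3]{FPU}, need little extra work. We describe a cyclic cover $z^p=\prod f_\Delta^{a_\Delta}$ by the list of its exponents, with $a_\Delta$ repeated $\deg\Delta$ times. Its \emph{type} is this list up to order and multiplication by $\FF_p^\times$.

\begin{theorem}\label{thm:one}
An SNC $(p,1)$-plane $Y$ has $p_g=1$ if and only if its type is one of
\[
\begin{array}{llll}
p=2:\ (1,1,1,1,1,1),&p=3:\ (1,1,1,1,2),&p=5:\ (1,1,1,2),&p=7:\ (1,1,2,3),\\
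p=11:\ (1,2,3,5),&p=13:\ (1,3,4,5),&p=17:\ (2,3,5,7),&p=19:\ (3,4,5,7).
\end{array}
\]
Its minimal model is then a K3 surface. A very general member of each family has $\rho(Y)=1$ and a transcendental lattice of rank $(p-1)\,e(\PP^2\setminus D)$.
\end{theorem}

\begin{theorem}\label{thm:zero}
An SNC $(p,1)$-plane $Y$ has $p_g=0$ if and only if either $n<w$, or $p\geq5$ and its type is $(a,-a,b,-b)$. It is then rational, and $\rho(Y)=1+(p-1)\,e(\PP^2\setminus D)$.
\end{theorem}

The proof in \cite{FPU} is the only earlier one known to us. We replace its three computational parts.
\begin{itemize}
\item The list in Theorem \ref{thm:main}(1) is obtained there by a \texttt{MAGMA} search. Here it is derived by linear algebra. A case division remains, since the answer has $64$ rows, but all of it is written out in Section \ref{sec:class}.
\item The cyclic quotients of genus one are shown there to be K3 surfaces by resolving their singularities and following the successive contractions. We show that they are birational to quartics or double sextics, whose singularities need not be examined.
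\item The Picard numbers are found there by comparing lattices, computed with \texttt{SAGE}, with dimensions of moduli spaces of K3 surfaces. We use one argument for all families.
\end{itemize}
In addition, our proof of Theorem \ref{thm:main} uses neither Theorem \ref{thm:zero} nor the cases $p\geq11$ of Theorem \ref{thm:one}. For parts (3) and (4) we follow the idea of \cite{GP,FPU}, and part (4) rests on the same theorems of Andr\'e and Commelin. Section \ref{sec:inv} merges six computations of \cite{FPU} into one. No result of \cite{FPU} is assumed.

The tools are classical. Abelian covers of the plane are described by monodromy vectors in, for example, \cite{Kul}. The averaging and moment arguments are those of Plotkin, MacWilliams and Pless in coding theory \cite{MS}; sums over characters are also used in \cite{FP,FPU}. Passing to the dual code is Gale duality. The six quadruples in Theorem \ref{thm:one} are known from the classification of lattice tetrahedra by Reznick and Kasprzyk \cite{Rez,Kas}. Our use of equations with four monomials follows Shioda \cite{Shi}, and the quartic model for $p=3$ appears in \cite{AS}. The computation of Picard numbers is a variant of the infinitesimal proof of the Noether--Lefschetz theorem \cite{CGGH}.

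Section \ref{sec:codes} passes from covers to codes, and Section \ref{sec:class} proves Theorem \ref{thm:main}(1). Sections \ref{sec:one} and \ref{sec:zero} prove Theorems \ref{thm:one} and \ref{thm:zero}. Section \ref{sec:hodge} proves parts (3) and (4) of Theorem \ref{thm:main}, and Section \ref{sec:inv} proves part (2). Section \ref{sec:ex} gives two examples, and the tables are in the Appendix.

\medskip
\begin{center}\textsc{Notation and conventions}\end{center}

Varieties are complex. We write $e$ for the topological Euler characteristic, $\rho$ for the Picard number, $\equiv$ for numerical equivalence, and $T=\NS^\perp\subset H^2(\,\cdot\,,\QQ)$ for the transcendental part. For a singular surface, $p_g$, $q$ and $T$ refer to a resolution. The representative of $a\in\FF_p$ in $\{0,\dots,p-1\}$ is $[a]$. A \emph{code} is a subspace of $\FF_p^n$, its elements are \emph{words}, and the \emph{weight} $\wt(c)$ is the number of nonzero entries of $c$. The standard basis of $\FF_p^n$ is $\varepsilon_1,\dots,\varepsilon_n$, and $\one=\sum\varepsilon_i$.

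\section{Abelian covers of the plane and linear codes}\label{sec:codes}

\subsection{Branch data and invariants}
Write $G=\FF_p^k$. A cover branched along $D$ is given by a surjection $H_1(\PP^2\setminus D,\ZZ)\to G$. Equivalently, it is given by nonzero local monodromies $g_\Delta$ that span $G$ and satisfy $\sum(\deg\Delta)g_\Delta=0$. Repeating $g_\Delta$ exactly $\deg\Delta$ times, we obtain a list
\[
A=(g_1,\dots,g_n)\quad\text{of nonzero vectors spanning $G$, with}\quad g_1+\dots+g_n=0.
\]
We call such a list, up to order and linear isomorphism, a \emph{configuration}. A \emph{family} of SNC $(p,k)$-planes is specified by a configuration and a partition of the multiplicity of each of its vectors, again up to linear isomorphism. The parts are the degrees of the components of $D$. All such data occur.

The configuration is equivalent to the code
\[
C=\{(\chi(g_1),\dots,\chi(g_n)):\chi\in\operatorname{Hom}(G,\FF_p)\}\subset\one^\perp,
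\]
taken up to permutation of the coordinates. The codes that arise are the subspaces of $\one^\perp$ on which no coordinate vanishes identically. A nonzero word $c$, coming from $\chi$, defines the cyclic plane $Y_c=X/\ker\chi$, which depends only on the point of $\PP(C)$ given by $c$. The exponents of $Y_c$ are the nonzero entries of $c$, so its branch curve has degree $\wt(c)$. The \emph{genus} and \emph{type} of $c$ are the geometric genus and type of $Y_c$. We call $A$ and $C$ \emph{admissible} if Property $\bigstar$ holds.

We use the following standard facts \cite[\S\S2--4]{Par}. Over a point of $\Delta\cap\Delta'$, the surface $X$ is smooth if $g_\Delta$ and $g_{\Delta'}$ are independent. If $g_{\Delta'}=-ag_\Delta$, the fibre consists of $p^{k-1}$ singular points of type $\frac1p(1,a)$, namely
\begin{equation}\label{eq:sing}
\CC^2/\mu_p,\qquad (u,v)\mapsto(\zeta^au,\zeta v),\qquad\text{with $u=0$ lying over $\Delta$}.
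\end{equation}
These are Du Val points when $g_\Delta=g_{\Delta'}$. There are no other singularities. If $H$ is the pullback of a line, then
\begin{equation}\label{eq:K}
K_X\equiv\frac{\delta}{p}H,\qquad H^2=p^k.
\end{equation}
Finally $\pi_*\mathcal O_X=\bigoplus_{c\in C}\mathcal O(-l(c))$, where $l(c)=\frac1p\sum_i[c_i]$. Since the singularities are rational,
\begin{equation}\label{eq:pg}
q(X)=0,\qquad p_g(Y_c)=\sum_{t\in\FF_p^\times}\binom{l(tc)-1}{2},\qquad p_g(X)=\sum_{c\in\PP(C)}p_g(Y_c).
\end{equation}

\subsection{Two lemmas on weights}

\begin{lemma}\label{lem:words}
Let $c\in\one^\perp$ be nonzero. Its genus is $0$ if $\wt(c)<w$, and at least $2$ if $\wt(c)>w$. Suppose that $\wt(c)=w$.
\begin{enumerate}
\item If $p\leq3$, the genus is one. For $p=3$ the type is $(1,1,1,1,2)$.
\item If $p\geq5$, the genus is the number of $t\in\FF_p^\times$ with $l(tc)=1$. In particular, it is zero if two of the four nonzero entries are opposite.
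\item For $p=5$, the only type of positive genus is $(1,1,1,2)$, of genus one. For $p=7$, the only such types are $(1,1,2,3)$, of genus one, and $(1,1,1,4)$, of genus two.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply \eqref{eq:pg} and the identity $l(c)+l(-c)=\wt(c)$. For $p=2$ we have $l=\wt/2$, and the claims follow. For $p=3$ we have $l\leq\frac23\wt$. Thus weight at most $4$ gives $l(\pm c)\leq2$, weight $5$ gives $\{l(c),l(-c)\}=\{2,3\}$, and larger weight gives genus at least $2$.

For $p\geq5$, weight at most $3$ gives $l(tc)\leq2$ for all $t$. If the weight is at least $5$, each of the $(p-1)/2\geq2$ pairs $\pm t$ contributes to the genus. In weight $4$ we have $l(tc)\leq3$, with equality exactly when $l(-tc)=1$. This proves (2). For (3), list the partitions of $p$ into four parts, and note that $(2,2,2,1)=2\cdot(1,1,1,4)$ modulo $7$.
\end{proof}

So an admissible code has maximal weight $w$, and for $p\leq3$ this condition is also sufficient.

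\begin{lemma}\label{lem:average}
Suppose that all words of $C$ have weight at most $m$, and put $\sigma=pm-(p-1)n$. Let $\varphi$ be a linear form on a subspace $F\subset G$. If $\varphi$ is nonzero on $\alpha$, and zero on $\beta$, of the vectors of $A$ lying in $F$, then
\[
\alpha-(p-1)\beta\leq\sigma.
\]
In particular $\sigma\geq1$. If $\sigma=1$, then $A$ has exactly one vector on each point of $\PP(G)$.
\end{lemma}

\begin{proof}
The words given by the extensions of $\varphi$ to $G$ have mean weight $\alpha+\frac{p-1}{p}(n-\alpha-\beta)$. This is at most $m$, which is the stated inequality. Taking $\dim F=1$ shows that each point of $\PP(G)$ carries at most $\sigma$ vectors. If $\sigma=1$, a line with two occupied points has no empty point, since that point would be the kernel of a form with $\alpha\geq2$ and $\beta=0$. The occupied points therefore form a projective subspace, and they span.
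\end{proof}

Take $m=w$. No projective space over $\FF_2$ has $11$ points, and none over $\FF_3$ has $7$ points. Hence an admissible code satisfies
\begin{equation}\label{eq:lengths}
6\leq n\leq10\quad(p=2),\qquad 5\leq n\leq6\quad(p=3),\qquad n=4\quad(p\geq5).
\end{equation}

\section{The classification of SNC $(p,k)$-planes with Property $\bigstar$}\label{sec:class}

We go through the lengths in \eqref{eq:lengths}, naming each configuration by its row in the Appendix.

Over $\FF_2$ we identify nonzero vectors with projective points, so that a line has three points and a plane has seven. A \emph{triangle} is a set of three indices whose vectors sum to zero, that is, form a line. The solvability criterion for linear equations gives:
\begin{equation}\label{eq:odd}
\text{\parbox{0.8\textwidth}{some linear form equals $1$ on every vector of a binary list if and only if no sublist of odd length sums to zero.}}
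\end{equation}
In particular, six nonzero binary vectors with sum zero either admit such a form or split into two triangles.

\subsection{The cases $(p,n)=(2,7),(3,5),(5,4)$}
Here $p$ divides $n+1$. By Lemma \ref{lem:words}, all words of $\one^\perp$ have genus at most one, and those of genus one are the nonzero multiples of the words $\one+\varepsilon_i$. The standard bilinear form is nondegenerate on $\one^\perp$. So $C\mapsto C'=C^\perp\cap\one^\perp$ is an involution on its subspaces, and
\[
\one+\varepsilon_i\in C\iff\text{the $i$-th coordinate vanishes on $C'$}.
\]
Deleting the vanishing coordinates of $C'$ gives a configuration $A'$ of some length $m<n$, and
\[
p_g(X)=n-m,\qquad k=n-1-\rk A'.
\]
Conversely, every $A'$ of length $m<n$ gives an admissible code, provided no coordinate vanishes on $C$. The words $\one+\varepsilon_i$ ensure this unless $p=2$ and $m=6$. In that case the condition is that $C'$ has no word of weight $6$, so that $A'$ consists of two lines.

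It remains to list the short configurations $A'$. Over $\FF_2$ they split into minimal zero-sum lists, each consisting of independent vectors and their sum. For $m=4$ the lengths of these are $2+2$ or $4$, and for $m=5$ they are $3+2$ or $5$. In each case $A'$ is determined by its length and rank:
\[
\begin{array}{c|c|l}
m&\rk A'&\text{case}\\\hline
0&0&\cs{A}{2,6}\\
2&1&\cs{B}{2,5}\\
3&2&\cs{B}{2,4}\\
4&1,\ 2,\ 3&\cs{C}{2,5},\ \cs{C}{2,4},\ \cs{C}{2,3}\\
5&2,\ 3,\ 4&\cs{D}{2,4},\ \cs{D}{2,3},\ \cs{C}{2,2}\\
6&2,\ 3,\ 4&\cs{I}{2,4},\ \cs{F}{2,3},\ \cs{B}{2,2}
\end{array}
\]
The condition $k\geq2$ means $\rk A'\leq2$ for $p=3$, and $\rk A'\leq1$ for $p=5$. With $u,v$ independent, the possibilities are
\[
\begin{array}{c|c||c|c||c|c}
A'\ (p=3)&\text{case}&A'\ (p=3)&\text{case}&A'\ (p=5)&\text{case}\\\hline
\emptyset&\cs{A}{3,4}&(u,u,-u,-u)&\cs{B}{3,3}&\emptyset&\cs{A}{5,3}\\
(u,-u)&\cs{A}{3,3}&(u,-u,v,-v)&\cs{A}{3,2}&(u,-u)&\cs{B}{5,2}\\
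(u,u,u)&\cs{C}{3,3}&(u,v,u+v,u+v)&\cs{C}{3,2}&(u,u,3u)&\cs{A}{5,2}\\
(u,v,-u-v)&\cs{B}{3,2}&&&&
\end{array}
\]
Only two points need comment. For $p=3$, length $4$ and rank $2$, the relations are spanned by $\one$ and a vector with no three equal entries, which we may take to be $(0,0,1,1)$ or $(0,0,1,2)$. Modulo $5$, the zero-sum triples of nonzero residues are $113$, $122$, $244$, $334$, and these all have the same type.

\subsection{The other binary cases}
The mean weight of a binary configuration is $n/2$. So for $n\geq8$ some word has weight at least $6$, and admissibility just means that no weight exceeds $6$.

\subsubsection*{Length $6$}
Here $\one\in C$, so $C$ is determined by its words of weight two. View these as the edges of a graph on six vertices. The graph is a disjoint union of complete graphs, and with any two disjoint edges it contains the complementary edge. If there are no two disjoint edges, the components have sizes $1^6$, $2\,1^4$ or $3\,1^3$. These give $k=1$, \cs{A}{2,2} and \cs{B}{2,3}. Otherwise there is a perfect matching, so the sizes are $2^3$, $4\,2$ or $6$. These give \cs{A}{2,3}, \cs{A}{2,4} and \cs{A}{2,5}.

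\subsubsection*{Length $8$}
The condition is $\one\notin C$.

Suppose first that $k\leq3$, and place $A$ in a projective plane. The condition says that $A$ meets every line. The set of points of odd multiplicity has even size and sum zero, so it is empty or the complement of a line $L$.

If it is empty, $A$ is twice a list of four points, which contains a line by \eqref{eq:odd}. The fourth point is on the line or off it, giving \cs{D}{2,2} or \cs{E}{2,3}. Otherwise $A$ is the complement of $L$ together with $x,x,y,y$, where $x\in L$. The cases $y=x$, $y\in L\setminus\{x\}$ and $y\notin L$ give \cs{H}{2,3}, \cs{J}{2,3} and \cs{G}{2,3}.

Suppose now that $k\geq4$. Then $C^\perp$ is spanned by $\one$ and three more words. So $C$ is the space of affine relations among eight points $P_i$ of the affine space $\FF_2^3$, which are determined up to an affine transformation. Our conditions are that $\sum P_i\neq0$ and that each $P_i$ lies in the affine span of the other seven. The set $O$ of points of odd multiplicity has even size and nonzero sum. There are three possibilities.
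\begin{itemize}
\item $|O|=6$. The list is $O,x,x$. The cases $x\in O$ and $x\notin O$ give \cs{E}{2,4} and \cs{M}{2,4}.
\item $O=\{a,b,c,d\}$ is affinely independent. The other four points of $\FF_2^3$ are $a'=b+c+d$ and, similarly, $b',c',d'$. The list is $O,x,x,y,y$. One of $x,y$ must lie off the face $\{b,c,d,a'\}$, and likewise for the other three faces. Up to symmetry $\{x,y\}$ is $\{a,a'\}$ or $\{a',b'\}$, giving \cs{G}{2,4} or \cs{J}{2,4}.
\item $O=\{a,b\}$. The list is $a,b,x,x,y,y,z,z$. If $a$ and $b$ both occur among $x,y,z$, the multiplicities are $(5,3)$ or $(3,3,2)$, giving \cs{B}{2,6} or \cs{E}{2,5}. Otherwise, say $a$ does not occur. Then $a$ is a sum of three distinct points among $b,x,y,z$. One of the three is $b$, for otherwise $b$ would lie off the affine plane $\{a,x,y,z\}$. So we may assume that $\{a,b,x,y\}$ is an affine plane. The point $z$ lies in $\{a,b\}$, in $\{x,y\}$, or off this plane, giving \cs{F}{2,5}, \cs{D}{2,5} or \cs{F}{2,4}.
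\end{itemize}

For the last two lengths we use $s(c)=\sum_i(-1)^{c_i}=n-2\wt(c)$. Let $N_2$ be the number of pairs of indices with equal vectors, and $N_3$ the number of triangles. By orthogonality of characters, the means over $C$ are
\begin{equation}\label{eq:moments}
\overline{s}=0,\qquad\overline{s^2}=n+2N_2,\qquad\overline{s^3}=6N_3.
\end{equation}

\subsubsection*{Length $9$}
A word has weight at most $2$ on a line, so any three lines form an admissible configuration. Their relative positions are as follows.
\begin{itemize}
\item Two coincide. The third equals them, meets them or is skew to them: \cs{E}{2,2}, \cs{I}{2,3}, \cs{H}{2,4}.
\item They are distinct and meet pairwise. They are coplanar only, coplanar and concurrent, or concurrent only: \cs{K}{2,3}, \cs{L}{2,3}, \cs{L}{2,4}.
\item They are distinct and exactly two pairs meet: \cs{K}{2,4}.
\item They are distinct and exactly one pair meets. The third line meets the plane of this pair or misses it: \cs{N}{2,4}, \cs{G}{2,5}.
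\item They are pairwise skew. The third meets the span of the other two in a line, in a point or not at all: \cs{P}{2,4}, \cs{H}{2,5}, \cs{C}{2,6}.
\end{itemize}

Suppose that $A$ is admissible and does not split into three lines. By \eqref{eq:odd}, some word is $1$ on the complement of any given triangle. It has weight at most $6$, so its support is exactly that complement. Every word has even weight on every triangle. Hence two distinct triangles share exactly one index. In particular, a vector lying in a triangle is not repeated.

The polynomial $(s+3)(s-1)(s-5)=s^3-3s^2-13s+15$ vanishes on all nonzero words and is positive on the zero word. So \eqref{eq:moments} gives
\[
N_3>N_2+2.
\]
Suppose that all triangles share one index. Three of them cover seven indices whose vectors sum to zero, so the other two vectors are equal. Then $N_2\geq1$ and $N_3\geq4$. A fourth triangle would contain these two equal vectors, which is impossible.

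So there are three triangles without a common index. They consist of six distinct points
\[
a,\ b,\ c,\ a+b,\ a+c,\ b+c
\]
of a plane, whose seventh point is $r=a+b+c$. The remaining three vectors differ from these six and have sum $r$. They cannot all lie in the plane, because $r$ would then be a repeated vector of the triangle $r,a,b+c$. Hence either they are $r,y,y$ with $y$ off the plane, or they form a line modulo the plane. These are \cs{O}{2,4} and \cs{I}{2,5}. Both are admissible: a form has weight at most $4+2$ if it vanishes at $r$, and at most $3+3$ otherwise.

\subsubsection*{Length $10$}
A plane together with a line is admissible, since its weights are at most $4+2$. The line lies in the plane, meets it in a point or misses it, giving \cs{M}{2,3}, \cs{Q}{2,4} or \cs{J}{2,5}. We show that there is just one other case. Lemma \ref{lem:average} applies with $\sigma=2$.

Suppose that a point $x$ is repeated, so that it has multiplicity two. On a line $\{x,y,x+y\}$, the lemma shows that $y$ and $x+y$ have equal multiplicity. So the other eight vectors form four pairs $y_i,x+y_i$. No form vanishing at $x$ equals $1$ at all four $y_i$, as it would have weight $8$. By \eqref{eq:odd}, three of the $y_i$ sum to zero modulo $x$. These three pairs and one copy of $x$ form a plane, and the remaining vectors form a line.

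Suppose that no point is repeated, and that some word $u$ has weight two, supported on the points $y,z$. We claim that $x=y+z$ belongs to $A$. If not, take a third point $v$ of $A$. The points $v+y$ and $v+z$ are not in $A$, since the form defining $u$ is nonzero there. So $A$ meets the plane $\langle y,z,v\rangle$ in $y,z,v$ and possibly $v+x$. One form equals $1$ on all of these, contradicting $\sigma=2$. This proves the claim. Now any word, after possibly adding $u$, has weight two on the line $\{x,y,z\}$. Therefore all weights on the other seven points are at most $4$. By Lemma \ref{lem:average}, with $\sigma=1$, these seven points form a plane.

Finally, suppose that no point is repeated and no word has weight two. Then $s^2=4$ on all nonzero words, and \eqref{eq:moments} reads $100+4(2^k-1)=10\cdot2^k$. So $k=4$. The five points of $\PP^3(\FF_2)$ outside $A$ are distinct and sum to zero, so they are a basis and its sum. This determines $A$, whose nonzero weights are $8-2$ and $8-4$. It is \cs{R}{2,4}.

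\subsection{The case $p=3$, $n=6$}
The mean weight is $4$, so some word has weight at least $5$. Thus $C$ is admissible exactly when it has no word of weight $6$. This holds if $A$ occupies all four points of a projective line. We first prove the converse.

Let $I$ be a minimal set of indices such that every word has a zero in $I$, and let $C_I$ be the restriction of $C$ to $I$. By minimality, the vectors indexed by $I$ are pairwise nonproportional. Also $C_I$ has no word $u$ of weight $1$ or $2$. Otherwise, choose by minimality a word $c$ with no zero in $I$ outside the support of $u$; one of $c$, $c+u$, $c-u$ would have no zero in $I$.

If $\dim C_I\leq2$, the vectors indexed by $I$ must occupy a whole line, as required. Suppose that $\dim C_I\geq3$. Deleting two coordinates is injective on $C_I$, so $|I|\geq5$. The coordinates are nonzero and pairwise nonproportional on $C_I^\perp$, so $\dim C_I^\perp\geq3$. Hence $|I|=6$ and $k=3$. Since $\one\in C^\perp$, the code $C$ is the space of affine relations among six distinct points of $\FF_3^2$. In suitable affine coordinates, the three missing points are the zeros of $f=y$ or of $f=y-x^2$. Every polynomial of degree at most $3$ has sum zero over $\FF_3^2$. So the values of $f$ form an affine relation of weight $6$, a contradiction.

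Thus $A$ contains four pairwise independent vectors $v_i$ spanning a space of dimension two. They satisfy eight nonzero relations, two for each triple, so no relation has weight $4$. Their sum is therefore neither $0$ nor any $-v_i$, and so it is some $v_i$. Hence we may write
\[
A=(e_1,\ e_2,\ -e_1-e_2,\ d,\ y,\ z),\qquad d=e_1-e_2,\quad y+z=-d.
\]
If $y\notin\langle e_1,e_2\rangle$ we get \cs{D}{3,3}, and if $y=z=d$ we get \cs{D}{3,2}. The other choices of $\{y,z\}$ are $\{-e_1,e_2\}$ and its two images under the rotation $e_1\mapsto e_2\mapsto-e_1-e_2$, which fixes $d$. They give \cs{E}{3,2}.

\subsection{The primes $p\geq7$}
Here $n=4$. Let $p=7$. The words of genus two are the nonzero multiples of the $\one+3\varepsilon_i$. So an admissible code with $k\geq2$ is $\one^\perp\cap h^\perp$, where $h\in\one^\perp$ has no zero entry. Two entries of $h$ agree up to sign, so its type is one of
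\[
(1,1,1,4),\qquad(1,1,-1,-1),\qquad(1,1,2,3),\qquad(1,-1,2,-2).
\]
The first makes a coordinate vanish on $C$. The second makes two coordinates opposite, so all words have genus zero. The last two codes contain the genus one words $(1,1,3,2)$ and $(3,1,1,2)$ respectively. They are \cs{B}{7,2} and \cs{A}{7,2}.

Let $p\geq11$, and suppose that $C$ is admissible with $k\geq2$. Passing to a subcode containing a word of genus one, we may assume $k=2$. Let $X$ be a corresponding cover branched along four lines, and let $x_1,\dots,x_4$ be the coordinates on $C$. By \eqref{eq:pg}, $p_g(X)$ is at most the number of points of $\PP(C)$ of weight $4$.

If the $x_i$ are pairwise independent, this number is $p-3$. The surface $X$ is smooth, with $K_X^2=(p-4)^2$. Stratifying the plane by the four lines gives $e(X)=p^2-4p+6$. By Noether's formula,
\[
p_g(X)=\frac{(p-1)(p-5)}{6}>p-3,
\]
a contradiction.

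Otherwise we may assume that $C$ is cut out in $\one^\perp$ by $x_4=\lambda x_3$. Here $\lambda\neq0$, and $\lambda\neq-1$ by Lemma \ref{lem:words}(2). There are now $p-2$ points of weight $4$. By the same lemma, $p_g(X)$ is the number of words of weight $4$ with $l=1$. The integers $b_t=[t]+[\lambda t]$, for $t\neq0$, are distinct and nonzero modulo $p$, and $b_t+b_{-t}=2p$. So exactly $(p-1)/2$ of them are less than $p$. Each of these gives $p-1-b_t$ such words with $x_3=t$. Hence
\[
p_g(X)\geq0+1+\dots+\frac{p-3}{2}=\frac{(p-1)(p-3)}{8}>p-2,
\]
again a contradiction.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
We have shown that the admissible configurations with $k\geq2$ are the rows of Tables \ref{tab:two} and \ref{tab:odd}. In each row, $p_g$ counts the points of $\PP(C)$ of genus one, and $\nu$ counts those that are nonzero on a given vector. The rows are distinguished by $p,k,n,p_g$, the multiplicities and the listed values of $\nu$, except for \cs{H}{2,5} and \cs{I}{2,5}. Only the first of these two splits into three lines.

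It remains to count the partitions of the multiplicities up to automorphisms of $A$. An automorphism preserves multiplicity and $\nu$. Conversely, one sees in each row that the repeated vectors with given multiplicity and $\nu$ can be permuted arbitrarily, while the other repeated vectors stay fixed. So a class of $r$ such vectors of multiplicity $d$ contributes a factor $\binom{P(d)+r-1}{r}$, where $P(d)=2,3,5,7$ is the number of partitions of $d=2,3,4,5$. This gives the last column of the tables, whose sums are the stated numbers.
\end{proof}

\section{SNC $(p,1)$-planes of geometric genus one}\label{sec:one}

Theorem \ref{thm:one} follows from Lemma \ref{lem:words} and Propositions \ref{prop:small}, \ref{prop:large} and \ref{prop:picard}. Proposition \ref{prop:large} is not needed for Theorem \ref{thm:main}. By a \emph{double sextic} we mean a surface of degree $6$ in $\PP(1,1,1,3)$ that misses the singular point, such as the closure of $v^2=F(x,y)$ with $\deg F\leq6$.

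\begin{lemma}\label{lem:K3}
Let $Y$ be a surface with $q=0$ and $p_g\geq1$. If $Y$ is birational to an integral quartic or double sextic $Z$, with any singularities, then its minimal model is a K3 surface.
\end{lemma}

\begin{proof}
The dualizing sheaf of $Z$ is trivial. On the normalization, a generator becomes a $2$-form without zeros, with poles along the conductor. On the minimal resolution of the normalization, the canonical class is nef on the exceptional curves, so by the negativity lemma the form still has no zeros. Thus $-K$ is effective or zero. Since $p_g\geq1$, the canonical class is trivial, and $q=0$ gives a K3 surface.
\end{proof}

\begin{proposition}\label{prop:small}
For $p\leq7$, an SNC $(p,1)$-plane with $p_g=1$ is birational to a K3 surface.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:K3} to the types of Lemma \ref{lem:words}. For $p=2$ the surface is a double sextic. For $p=3,5,7$, put the branch line of exponent $2$ at infinity. The affine equations are
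\[
z^3=f_4(x,y),\qquad z^5=f_3(x,y),\qquad z^7=x^3f_2(x,y),
\]
with $\deg f_j=j$. The first is a quartic.

In the second, the cubic is smooth at its points at infinity. Taking one of them on the $y$-axis gives $f_3=a_1y^2+a_2y+a_3$, where $a_j\in\CC[x]$ has degree at most $j$ and $a_1\neq0$. With $v=2a_1y+a_2$ we obtain the double sextic
\[
v^2=a_2^2-4a_1(a_3-z^5).
\]

In the third, the conic misses the common point of the two branch lines. After completing the square, $f_2=y^2-b(x)$ with $\deg b\leq2$. The birational substitution $x=u^2s$, $z=us$ gives the double sextic
\[
y^2=b(u^2s)+us^4.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:large}
For $p\geq11$, the types of genus one are the four listed in Theorem \ref{thm:one}, and the corresponding surfaces are birational to K3 surfaces.
\end{proposition}

\begin{proof}
We bound $p$ as in \cite{FPU}. If $p_g=1$, the minimal model has $b_2=22-K^2\leq22$. The group $\ZZ/p$ fixes an ample class and acts nontrivially on $H^{2,0}$. A nontrivial rational representation has dimension at least $p-1$, so $p-1\leq21$ and $p\leq19$.

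By Lemma \ref{lem:words}(2), we may take exponents $a\geq b\geq c\geq d>0$ with sum $p$. Their multiples by $t\neq0,\pm1$ all have $l=2$, that is,
\[
\lfloor ta/p\rfloor+\lfloor tb/p\rfloor+\lfloor tc/p\rfloor+\lfloor td/p\rfloor=t-2\qquad(2\leq t\leq p-2).
\]
Taking $t=2,3,4,6$ in turn gives
\[
p/2>a>p/3>b>p/4>c>p/6>d.
\]
Besides the four stated types, this leaves seven quadruples. The equation for $t=5$ excludes $(7,5,4,1)$, $(9,5,4,1)$, $(8,5,4,2)$ and $(8,6,4,1)$. The one for $t=7$ excludes $(8,5,3,1)$, and the one for $t=8$ excludes $(6,5,4,2)$ and $(7,6,4,2)$.

Conversely, the four stated types $(a_0,\dots,a_3)$ have $p_g\geq1$. Consider the following monomials in $x,y,z,v$, where $v$ has degree $3$ for $p=17$ and all other degrees are $1$.
\[
\begin{array}{c|c|llll|c}
p&(a_i)&M_0&M_1&M_2&M_3&|\det|\\\hline
11&(1,2,3,5)&xz^3&y^3v&zv^3&x^2yz&4\cdot11\\
13&(1,3,4,5)&z^4&xv^3&y^2zv&x^2yz&4\cdot13\\
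17&(2,3,5,7)&y^5z&xz^5&v^2&x^2yv&6\cdot17\\
19&(3,4,5,7)&z^4&y^3v&xv^3&x^2yz&4\cdot19
\end{array}
\]
The last column is the determinant of the matrix of exponents. It shows that $(M_0:\dots:M_3)$ is an isogeny of degree $p$ from the torus of $\PP^3$, or of $\PP(1,1,1,3)$, to the torus of $\PP^3$. In each row $\prod M_i^{a_i}=(xyzv)^p$. So this isogeny is the cover obtained by extracting a $p$-th root of $\prod(M_i/M_0)^{a_i}$. Restrict it to the plane where the four coordinates sum to zero, on which they define four general lines. This shows that our cyclic plane is birational to the quartic or double sextic $\sum M_i=0$. Lemma \ref{lem:K3} applies, and in particular $p_g=1$.
\end{proof}

We turn to Picard numbers. Let $Y$ be any SNC $(p,1)$-plane, and put $U=\PP^2\setminus D$. The genus formula and B\'ezout's theorem give
\begin{equation}\label{eq:eU}
e(U)=\binom{n-2}{2}+\sum_\Delta\binom{\deg\Delta}{2}.
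\end{equation}
Moreover $e(Y)=p\,e(U)+e(D)=3+(p-1)e(U)$. Each exceptional curve of the minimal resolution $\widetilde Y$ adds one to both $e$ and $\rho$. Since $q=0$, it follows that
\begin{equation}\label{eq:b2}
\rho(Y)+\dim T(Y)=1+(p-1)e(U).
\end{equation}

\begin{proposition}\label{prop:picard}
A very general member $Y$ of a family of SNC $(p,1)$-planes with $p_g=1$ has $\dim T(Y)=(p-1)e(U)$ and $\rho(Y)=1$.
\end{proposition}

\begin{proof}
By \eqref{eq:b2}, it suffices to show that $\dim T(Y)\geq(p-1)e(U)$. By \eqref{eq:pg} we can write the cover as $z^p=\prod f_\Delta^{a_\Delta}$, with $0<a_\Delta<p$ and $\sum a_\Delta\deg\Delta=3p$. Let $V\subset\widetilde Y$ be the preimage of $U$, and let $\Omega$ generate $H^0(\PP^2,\Omega^2(3))$. The form
\[
\omega=\Omega/z=\Omega\prod f_\Delta^{-a_\Delta/p}
\]
has no zeros on $V$, and it is an eigenform for a nontrivial character $\psi$. It is square integrable, because $a_\Delta<p$ and $D$ has normal crossings. So it extends holomorphically to $\widetilde Y$.

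Now vary the polynomials $f_\Delta$. Over a dense open set of parameters, the surfaces $\widetilde Y$ form a smooth projective family. At a very general point, every class of $\NS(\widetilde Y)$ stays of type $(1,1)$ under local parallel transport, and so stays orthogonal to $\omega$. Hence all derivatives of the class of $\omega$ at this point lie in $T(Y)_\CC$.

The restrictions of these derivatives to $V$ are computed by differentiating under the integral sign. Differentiate in directions $h_1,\dots,h_m$, where $h_j$ is a variation of $f_{\Delta_j}$ and the $\Delta_j$ need not be distinct. The exponents $-a_\Delta/p$ are negative, so the result is a nonzero multiple of
\[
\frac{h_1\cdots h_m}{f_{\Delta_1}\cdots f_{\Delta_m}}\,\omega.
\]
These fractions span $\mathcal O(U)$, as one sees by factoring monomials. Since $V$ is affine, every class in $H^2(V,\CC)$ is represented by an algebraic $2$-form \cite{Gro}, and the forms of character $\psi$ are exactly $\mathcal O(U)\omega$. Therefore the restriction map on $\psi$-eigenspaces
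\[
T(Y)_{\CC,\psi}\longrightarrow H^2(V,\CC)_\psi
\]
is surjective.

The target is $H^2$ of a nontrivial local system of rank one on the affine surface $U$. This local system has Euler characteristic $e(U)=h^2-h^1$, so the target has dimension at least $e(U)$. Finally, $T(Y)$ is a rational representation of $\ZZ/p$, so its $p-1$ nontrivial eigenspaces have equal dimension.
\end{proof}

\section{SNC $(p,1)$-planes of geometric genus zero}\label{sec:zero}

This section is not needed for Theorem \ref{thm:main}. We use White's theorem \cite{Whi,MoSt} in the following form: if $a_1,\dots,a_4\in\FF_p^\times$ satisfy $\sum_i[ta_i]=2p$ for every $t\neq0$, then they split into two pairs of opposite elements. An equivalent statement on zero-sum sequences is used in \cite{FPU}.

\begin{proof}[Proof of Theorem \ref{thm:zero}]
The list of types follows from Lemma \ref{lem:words} and White's theorem. If $n<w$, then $\delta<0$. So $K\cdot H<0$ by \eqref{eq:K}, and all plurigenera vanish. For the type $(a,-a,b,-b)$, take a general line through a point where branch components of exponents $a$ and $-a$ meet. The induced cyclic cover of this line is branched at only two points, so it is a rational curve. Thus $Y$ is uniruled, and again all plurigenera vanish. As $q=0$, Castelnuovo's criterion shows that $Y$ is rational. Then $T(Y)=0$, and \eqref{eq:b2} gives $\rho(Y)$.
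\end{proof}

\section{Hodge structures and the Mumford--Tate conjecture}\label{sec:hodge}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
For a smooth projective surface, $T$ is the smallest rational Hodge substructure of $H^2$ whose complexification contains $H^{2,0}$. It is a birational invariant, and a dominant rational map of surfaces induces an injection on $T$ by pullback. So each $T(Y_c)$ embeds in $T(X)$.

Since $p_g(\PP^2)=0$, minimality shows that $T(Y_c)$ has no nonzero $G$-invariant vector. Its image therefore involves only the characters given by the nonzero multiples of $c$. Hence the images for distinct $c\in\PP(C)$ form a direct sum. By \eqref{eq:pg} this sum contains $H^{2,0}(\widetilde X)$ after complexification, so it equals $T(X)=T(S)$. If $p_g(Y_c)=0$, then $T(Y_c)=0$. Otherwise $Y_c$ is birational to a K3 surface $S_c$, by part (1) and Proposition \ref{prop:small}.
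\end{proof}

For part (4) we work with Andr\'e's motives over a sufficiently large finitely generated subfield of $\CC$. We use two theorems.
\begin{itemize}
\item The motive of a projective K3 surface is abelian \cite{An1} and satisfies the Mumford--Tate conjecture \cite{An2}.
\item The abelian motives satisfying the Mumford--Tate conjecture are closed under direct sums, direct summands, tensor products and duals \cite[Theorem 10.3]{Com}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
The Mumford--Tate conjecture is unaffected by a finitely generated extension of the base field (see \cite{Com}). So we may assume that the maps $S\dashrightarrow S_c$ and all divisor classes on these surfaces are defined over it. The divisor classes split the degree two motive of each surface into Lefschetz motives and a transcendental motive $\mathfrak t$, whose Betti realization is $T$.

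The graphs of the maps $S\dashrightarrow S_c$ give a morphism $\bigoplus\mathfrak t(S_c)\to\mathfrak t(S)$. By part (3) its Betti realization is an isomorphism. Since this realization is exact and faithful, the morphism is an isomorphism. The two theorems now give the Mumford--Tate conjecture for $H^2(S)$, and the other degrees are trivial because $q=0$. It follows that Tate classes are $\QQ_\ell$-linear combinations of Hodge classes. The Lefschetz theorem on $(1,1)$-classes then gives the Tate conjecture.
\end{proof}

\section{Invariants and minimal models}\label{sec:inv}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
The values of $q$ and $p_g$ come from \eqref{eq:pg}, and $e(S)$ from Noether's formula. If $X$ is very general in its family, then so is each $Y_c$. Summing Proposition \ref{prop:picard} and \eqref{eq:eU} over the $p_g$ quotients of genus one, whose branch curves have degree $w$, part (3) gives $\dim T(S)=\tau$. It remains to determine $S$ and $K_S^2$. We also write $H$ for the pullback of a line to $\widetilde X$.

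If no two distinct vectors of $A$ are proportional, then $X$ has only Du Val points, and $K_{\widetilde X}\equiv\frac\delta pH$. By \eqref{eq:lengths} we have $\delta\geq0$, with equality only for $p=2$ and $n=6$. So $\widetilde X$ is minimal, with $K^2=p^{k-2}\delta^2$. It is of general type if $\delta>0$. If $\delta=0$ it is a K3 surface, since $p_g>0$ and $q=0$.

By Table \ref{tab:odd}, six cases remain. Each has exactly one pair of distinct proportional vectors. We can write the pair as $g,-ag$, where $g$ has multiplicity one, $-ag$ has multiplicity $d\in\{1,2\}$, and
\[
(p,a)=(3,1),\quad(5,2)\quad\text{or}\quad(7,2).
\]
Let $R\equiv H/p$ be the reduced preimage in $X$ of the branch line with monodromy $g$. It is connected because it is ample, and it is locally irreducible, so it is irreducible. The singular points of $X$ on $R$ are the $p^{k-1}d$ points of type $\frac1p(1,a)$, and all other singular points are Du Val.

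Over each of these points, the exceptional chain has self-intersections $(-3)$, $(-3,-2)$ or $(-4,-2)$ respectively. By \eqref{eq:sing}, the strict transform $\widetilde R$ meets the chain once, in its first curve, which has coefficient $a/p$ in the pullback of $R$. Put $m=1,1,2$ respectively. By adjunction, $K_{\widetilde X}-m\widetilde R$ is orthogonal to all exceptional curves, so it is the pullback of $K_X-mR$. Thus
\[
K_{\widetilde X}\equiv\frac{\delta-m}{p}H+m\widetilde R,\qquad
\widetilde R^2=p^{k-2}(1-ad),\qquad H\cdot\widetilde R=p^{k-1}.
\]
Substituting gives the following values.
\[
\begin{array}{l|ccc|c|c}
\text{case}&\delta&a&d&\widetilde R^2&K_{\widetilde X}\\\hline
\cs{B}{3,2},\ \cs{C}{3,3}&1&1&1&0&\widetilde R\\
\cs{E}{3,2}&3&1&1&0&\frac23H+\widetilde R\\
\cs{C}{3,2}&1&1&2&-1&\widetilde R\\
\cs{A}{5,2}&1&2&1&-1&\widetilde R\\
\cs{B}{7,2}&3&2&1&-1&\frac17H+2\widetilde R
\end{array}
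\]
In the first row $K_{\widetilde X}$ is nef and nonzero with square $0$, so $\widetilde X$ is minimal and properly elliptic. In the second it is nef with square $8$.

In the last three rows $K_{\widetilde X}\cdot\widetilde R=\widetilde R^2=-1$, so $\widetilde R$ is a $(-1)$-curve. After contracting it, the canonical class pulls back to $K_{\widetilde X}-\widetilde R$. For \cs{C}{3,2} and \cs{A}{5,2} this is numerically trivial, so we obtain a K3 surface. For \cs{B}{7,2} it is $\frac17H+\widetilde R$, which is orthogonal to $\widetilde R$ and hence nef, and has square $2$.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}
In case \cs{H}{2,3}, the configuration consists of four copies of $e_1$ together with $e_2$, $e_1+e_2$, $e_3$, $e_1+e_3$. The words of weight $6$ come from the four forms with $\chi(e_1)=1$. Hence $p_g=\nu=4$, $K_S^2=8$ and $e(S)=52$. The five families correspond to the partitions $4$, $3+1$, $2+2$, $2+1+1$, $1+1+1+1$ of the multiplicity of $e_1$. Formula \eqref{eq:tau} gives $\tau=48,36,32,28,24$. So their very general members have Picard numbers $2,14,18,22,26$.
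\end{example}

\begin{example}
In case \cs{D}{3,2}, the four points of $\PP^1(\FF_3)$ have multiplicities $3,1,1,1$. A form has weight $5$ when its kernel is one of the three simple points. Hence $p_g=\nu=3$, $K_S^2=9$ and $e(S)=39$. For a very general cubic and three lines, $\tau=36$ and $\rho=1$. This agrees with the appendix of \cite{FPU}; the value $e=27$ in the table of invariants there is a misprint.
\end{example}

\section{Appendix: Tables}

An exponent denotes a multiplicity. In Table \ref{tab:two}, a string of digits denotes a sum of basis vectors, so that $12^3$ means three copies of $e_1+e_2$. The column $\nu$ refers to the repeated vectors, in the order in which they are written. The other vectors correspond to lines, which contribute nothing to the sum in \eqref{eq:tau}. The singularities of each family are given by \eqref{eq:sing}.

{\small
\begin{longtable}{|c|c|l|c|c|c|}
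\caption{Admissible configurations for $p=2$.}\label{tab:two}\\
\hline
case&$n$&$A$&$p_g$&$\nu$&families\\\hline
\endfirsthead
\hline
case&$n$&$A$&$p_g$&$\nu$&families\\\hline
\endhead
\hline
\endfoot
A-(2,2)&6&$1^4,2^2$&1&1, 1&10\\
B-(2,2)&7&$1^3,2^3,12$&1&1, 1&6\\
C-(2,2)&7&$1^5,2,12$&2&2&7\\
D-(2,2)&8&$1^4,2^2,12^2$&2&2, 1, 1&15\\
E-(2,2)&9&$1^3,2^3,12^3$&3&2, 2, 2&10\\\hline
A-(2,3)&6&$1^2,2^2,3^2$&1&1, 1, 1&4\\
B-(2,3)&6&$1^3,2,3,123$&1&1&3\\
C-(2,3)&7&$1^4,2,3,23$&3&3&5\\
D-(2,3)&7&$1^3,2^2,3,13$&2&2, 2&6\\
E-(2,3)&8&$1^2,2^2,12^2,3^2$&3&2, 2, 2, 3&8\\
F-(2,3)&7&$1^2,2^2,12,3,123$&1&1, 1&3\\
G-(2,3)&8&$1^3,2^2,12,3,23$&3&3, 2&6\\
H-(2,3)&8&$1^4,2,12,3,13$&4&4&5\\
I-(2,3)&9&$1^3,2^2,12^2,3,13$&5&4, 3, 3&9\\
J-(2,3)&8&$1^2,2^2,3,13,23,123$&2&2, 2&3\\
K-(2,3)&9&$1^2,2^2,3^2,12,13,23$&4&3, 3, 3&4\\
L-(2,3)&9&$1^3,2,3,12,13,23,123$&4&4&3\\
M-(2,3)&10&$1^2,2^2,12^2,3,13,23,123$&6&4, 4, 4&4\\\hline
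A-(2,4)&6&$1^2,2,3,4,234$&1&1&2\\
B-(2,4)&7&$1^3,2,3,4,1234$&4&4&3\\
C-(2,4)&7&$1^2,2^2,3,4,34$&3&3, 3&3\\
D-(2,4)&7&$1^2,2,12,3,4,134$&2&2&2\\
E-(2,4)&8&$1^2,2^2,12,3,4,1234$&5&4, 4&3\\
F-(2,4)&8&$1^2,2^2,3,23,4,24$&5&5, 4&4\\
G-(2,4)&8&$1^3,2,12,3,4,34$&6&6&3\\
H-(2,4)&9&$1^2,2^2,12^2,3,4,34$&9&6, 6, 6&4\\
I-(2,4)&7&$1,2,12,3,13,4,14$&1&--&1\\
J-(2,4)&8&$12^2,1,4,14,2,3,23$&4&4&2\\
K-(2,4)&9&$1^2,2^2,12,3,13,4,24$&8&6, 6&3\\
L-(2,4)&9&$1^3,2,12,3,13,4,14$&9&8&3\\
M-(2,4)&8&$1,2,3,12,13,23,4,1234$&3&--&1\\
N-(2,4)&9&$1^2,2,12,3,13,23,4,234$&7&6&2\\
O-(2,4)&9&$1,2,3,12,13,23,123,4^2$&7&7&2\\
P-(2,4)&9&$1,2,12,3,4,34,13,24,1234$&6&--&1\\
Q-(2,4)&10&$1^2,2,3,12,13,23,123,4,14$&11&8&2\\
R-(2,4)&10&$1,2,3,4,12,23,34,123,234,1234$&10&--&1\\\hline
A-(2,5)&6&$1,2,3,4,5,12345$&1&--&1\\
B-(2,5)&7&$1^2,2,3,4,5,2345$&5&5&2\\
C-(2,5)&7&$1,2,3,123,4,5,45$&3&--&1\\
D-(2,5)&8&$1^2,2,12,3,4,5,1345$&9&8&2\\
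E-(2,5)&8&$1^2,2,3,23,4,5,45$&9&9&2\\
F-(2,5)&8&$1,2,12,3,13,4,5,145$&7&--&1\\
G-(2,5)&9&$1^2,2,12,3,13,4,5,45$&15&12&2\\
H-(2,5)&9&$1,3,13,2,4,24,12,5,125$&13&--&1\\
I-(2,5)&9&$1,2,3,12,13,23,4,5,12345$&13&--&1\\
J-(2,5)&10&$1,2,3,12,13,23,123,4,5,45$&21&--&1\\\hline
A-(2,6)&7&$1,2,3,4,5,6,123456$&7&--&1\\
B-(2,6)&8&$1,2,12,3,4,5,6,3456$&15&--&1\\
C-(2,6)&9&$1,2,12,3,4,34,5,6,56$&27&--&1\\
\end{longtable}

\begin{longtable}{|c|c|l|c|c|c|}
\caption{Admissible configurations for odd $p$.}\label{tab:odd}\\
\hline
case&$n$&$A$&$p_g$&$\nu$&families\\\hline
\endfirsthead
\hline
case&$n$&$A$&$p_g$&$\nu$&families\\\hline
\endhead
\hline
\endfoot
A-(3,2)&5&$e_1^2,\ e_2^2,\ e_1+e_2$&1&1, 1&3\\
B-(3,2)&5&$e_1^3,\ e_2,\ -e_2$&2&2&3\\
C-(3,2)&5&$e_1^2,\ -e_1,\ e_2,\ -e_1-e_2$&1&1&2\\
D-(3,2)&6&$(e_1-e_2)^3,\ e_1,\ e_2,\ -e_1-e_2$&3&3&3\\
E-(3,2)&6&$e_2^2,\ e_1,\ -e_1,\ -e_1-e_2,\ e_1-e_2$&2&2&2\\\hline
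A-(3,3)&5&$e_1^2,\ e_2,\ e_3,\ e_1-e_2-e_3$&3&3&2\\
B-(3,3)&5&$e_1,\ e_2,\ e_3,\ e_1-e_2,\ e_1-e_3$&1&--&1\\
C-(3,3)&5&$e_1,\ -e_1,\ e_2,\ e_3,\ -e_2-e_3$&2&--&1\\
D-(3,3)&6&$e_1,\ e_2,\ -e_1-e_2,\ e_1-e_2,\ e_3,\ e_2-e_1-e_3$&5&--&1\\\hline
A-(3,4)&5&$e_1,\ e_2,\ e_3,\ e_4,\ -e_1-e_2-e_3-e_4$&5&--&1\\\hline
A-(5,2)&4&$e_1,\ e_2,\ e_1+e_2,\ -2(e_1+e_2)$&1&--&1\\
B-(5,2)&4&$e_1^2,\ e_2,\ -2e_1-e_2$&2&2&2\\\hline
A-(5,3)&4&$e_1,\ e_2,\ e_3,\ -e_1-e_2-e_3$&4&--&1\\\hline
A-(7,2)&4&$e_1,\ e_2,\ e_1+2e_2,\ -2e_1-3e_2$&2&--&1\\
B-(7,2)&4&$e_1,\ e_2,\ e_1+e_2,\ -2(e_1+e_2)$&3&--&1\\
\end{longtable}
}

\end{document}
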